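\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{ON THE EXISTENCE OF ALGEBRAIC SOLITARY WAVES\\ IN 1-D GENERALIZED VOLTERRA SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized Volterra system with two analytic nonlinearities is considered. We give a necessary and sufficient condition for it to carry a one-signed, algebraically decaying solitary wave in a prescribed direction. Neither integrability nor small amplitude is assumed. The wave travels at the speed of sound and is unique up to translation, and its tail is computed explicitly. C\^arstea's real rational solution is a special case, and it is shown to have no real counterpart in the opposite direction. For polynomial nonlinearities of degree greater than two the waves are never rational.
\end{abstract}

\section{Introduction}

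Many integrable equations have rational solutions as well as solitons. For the KdV equation they were studied in \cite{amm}, and Ablowitz and Satsuma \cite{as} obtained them as long wave limits of solitons. They are often singular, but the mKdV equation on a nonzero background has a real nonsingular one, the algebraic soliton \cite{ono}.

A discrete analogue was found by C\^arstea \cite{car} for the system
\begin{equation}\label{sys}
\dot Q_n=F(Q_n)(R_{n+1}-R_{n-1}),\qquad \dot R_n=G(R_n)(Q_{n+1}-Q_{n-1})
\end{equation}
in the integrable case \cite{hir,wad} where $F=G$ is a quadratic polynomial without real zeros. He obtained a real rational wave in one direction and a complex one in the other, and showed that they collide with no phase shift. He left two questions open. Do real waves of this kind exist in both directions? Under what condition do they exist at all?

Rational solutions of higher order have since been constructed for this and related lattices \cite{wen,sz,deng}, by methods which depend on integrability. For nonintegrable lattices most is known in the Fermi--Pasta--Ulam (FPU) case $F\equiv1$. There supersonic waves have been found variationally \cite{fw,sw,her}, small waves have been described in \cite{fp,io}, and local uniqueness is known at low and at high energy \cite{fp,hm}. The waves of \cite{car} have finite amplitude and move exactly at the speed of sound, where the linear part of the profile equation is not invertible. We know of no earlier existence criterion or uniqueness theorem for such waves of (\ref{sys}).

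In this paper we answer both questions. Let $F(0)=G(0)=1$, let $a$ and $b$ be the primitives of $1/F$ and $1/G$ which vanish at $0$, and put
\begin{equation}\label{U}
U_\epsilon(s)=\int_0^s\left[a(\xi)-\epsilon\,b^{-1}(\epsilon\xi)\right]d\xi,\qquad\epsilon=\pm1 .
\end{equation}
We call a solitary wave \emph{algebraic} if it is one-signed and does not decay exponentially. Under assumption (H) below, our main result (Theorem 2) says that the algebraic waves in direction $\epsilon$ correspond one to one, up to translation, to the numbers $\zeta\ne0$ such that
\begin{equation}\label{C}
U_\epsilon>0\ \text{strictly between $0$ and $\zeta$},\qquad U_\epsilon(\zeta)=0,\qquad U_\epsilon'(\zeta)\neq0 .
\end{equation}
This is the criterion of Berestycki and Lions \cite{bl} for the differential equation $Q''=3U_\epsilon'(Q)$. That equation describes only the tail of the lattice wave, yet the criterion turns out to be exact at every amplitude.

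Section 2 contains the integral form of the system and an identity for its solutions. In section 3 we prove the results on decay, uniqueness and existence. Section 4 deals with the direction of propagation, rationality and a real head-on collision. Section 5 gives the conclusions.

\section{Integral formalism}

We make the following assumption.
\begin{itemize}
\item[(H)] $F$ and $G$ are real analytic and positive on open intervals $I$ and $J$ containing $0$. The energy densities $E_F(s)=\int_0^s\xi\,d\xi/F(\xi)$ and $E_G(s)=\int_0^s\xi\,d\xi/G(\xi)$ tend to $+\infty$ at both ends of $I$ and $J$ respectively.
\end{itemize}
It holds, for instance, for polynomials of degree at most two which are positive at $0$, on their maximal intervals of positivity. By rescaling $R_n$ and $t$ we take $F(0)=G(0)=1$.

Put $\gamma=b^{-1}$, and let $\Phi,\Psi,\Gamma$ be the primitives of $a,b,\gamma$ which vanish at $0$. Then $U_\epsilon(s)=\Phi(s)-\Gamma(\epsilon s)$ is defined on $I\cap\epsilon\,b(J)$, and
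$$E_F(s)=sa(s)-\Phi(s),\qquad E_G(z)=zb(z)-\Psi(z)=\Gamma(b(z)).$$
We write $U=U_{+1}$ and $W(s,z)=\Phi(s)+\Psi(z)-sz$. For $s\in I\cap b(J)$ the function $W(s,\cdot)$ has its minimum at $z=\gamma(s)$, and this minimum is $U(s)$.

A \emph{solitary wave} is a nonzero solution $Q_n=Q(n+ct)$, $R_n=R(n+ct)$ whose $C^1$ profiles take values in $I$ and $J$ and tend to $0$ at $\pm\infty$. For $c=0$ the profiles would be periodic, so $c\ne0$. One integration turns (\ref{sys}) into
\begin{equation}\label{int}
\frac c2\,a(Q)=AR,\qquad\frac c2\,b(R)=AQ,\qquad (Av)(x)=\frac12\int_{x-1}^{x+1}v(y)\,dy .
\end{equation}
Differentiating, we see that the profiles are smooth with bounded derivatives, and that
\begin{equation}\label{der}
|Q'(x)|+|Q''(x)|\le C\sup_{|y-x|\le2}|Q(y)| .
\end{equation}

Equations (\ref{int}) are invariant under $x\to-x$. For $\sigma,\epsilon=\pm1$, the substitution $(Q,R,t)\to(\sigma Q,\sigma\epsilon R,\epsilon t)$ replaces $F(s),G(s),c$ by $F(\sigma s),G(\sigma\epsilon s),\epsilon c$, and the new $U(s)$ is the old $U_\epsilon(\sigma s)$. In the proofs we may therefore take $c>0$ and choose the sign of $Q$. If then $Q\ge0$, a zero of $Q$ at $x$ forces $Q=0$ on $[x-2,x+2]$. So a nonzero solution with $Q\geq0$ has $Q,R>0$.

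At the speed of sound, $c=2$, the equations read
\begin{equation}\label{son}
a(Q)=AR,\qquad R=\gamma(AQ).
\end{equation}
The rest of this section does not use analyticity.

\medskip\noindent{\it An identity.} Let $(Q,R)$ solve (\ref{son}) and tend to $0$ at $+\infty$. Take any $x_0,y_0$ and put $s=Q(x_0)$, $z=R(y_0)$, $\tilde Q=Q-s$, $\tilde R=R-z$. Then
\begin{align*}
\Phi(s)&=\int_{x_0}^\infty\tilde Q\,\frac{d\,a(Q)}{dx}\,dx=\frac12\int_{x_0}^\infty\tilde Q(x)\,[\tilde R(x+1)-\tilde R(x-1)]\,dx,\\
\Psi(z)&=\int_{y_0}^\infty\tilde R\,\frac{d\,b(R)}{dy}\,dy=\frac12\int_{y_0}^\infty\tilde R(y)\,[\tilde Q(y+1)-\tilde Q(y-1)]\,dy .
\end{align*}
Cut both integrals at $X$ and add them. Only integrals near the end points survive, and those near $X$ contribute $sz$ as $X\to\infty$. Hence
\begin{equation}\label{id}
W(s,z)=-\frac12\int_{y_0-1}^{x_0}\tilde Q(x)\tilde R(x+1)\,dx-\frac12\int_{x_0-1}^{y_0}\tilde R(y)\tilde Q(y+1)\,dy .
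\end{equation}
This is a local form of the energy condition known for FPU fronts \cite{hr}. We draw two consequences from it.

\medskip\noindent{\it Critical levels.} Call a bounded positive solution of (\ref{son}) with $Q(+\infty)=0$ a \emph{front} if $Q$ is nonincreasing, and a \emph{pulse} if $Q$ is even and nonincreasing for $x>0$. Since $2(Av)'(x)=v(x+1)-v(x-1)$, the operator $A$ preserves both shapes, so $R$ has the same shape as $Q$.

The decrease is strict. Indeed, let $Q'(x)=0$, with $x>0$ for a pulse. Then $R(x+1)=R(x-1)$, so $R'(x+1)=0$, so $Q$ is constant on $[x,x+2]$. By induction $Q$ is constant on $[x,\infty)$, which is impossible. It follows that $R$ decreases strictly too.

For every front or pulse we claim that
\begin{equation}\label{lev}
0<s<\sup Q\ \text{ and }\ U'(s)=0\quad\Longrightarrow\quad U(s)>0 .
\end{equation}
Put $z=a(s)=\gamma(s)$, so that $W(s,z)=U(s)$, and choose $x_0$ with $Q(x_0)=s$. Since $AR(x_0)=z$, there is $y_0$ with $R(y_0)=z$ and $|y_0-x_0|<1$. For a pulse both points can be taken positive. From $AQ(y_0)=b(z)=s$ we get
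$$\int_{y_0-1}^{x_0}\tilde Q=-\int_{x_0}^{y_0+1}\tilde Q>0 .$$
On $[y_0-1,x_0]$ the weight $w(x)=-\tilde R(x+1)$ is nonnegative and strictly increasing. Let $x_1=y_0-1$ for a front and $x_1=\max(y_0-1,-x_0)$ for a pulse. Inside this interval $\tilde Q$ has the sign of $x-x_1$, so $\int\tilde Qw>w(x_1)\int\tilde Q\ge0$. Thus the first term on the right of (\ref{id}) is positive. So is the second, by exchanging $Q$ and $R$. This proves (\ref{lev}).

\medskip\noindent{\it The crest.} For a pulse take $x_0=y_0=0$, so that $s=Q(0)$ and $z=R(0)$. Put
$$r_0=\int_0^1Q=b(z)<s,\qquad q_0=\int_0^1R=a(s)<z .$$
Now (\ref{id}) reads $W(s,z)=-\int_0^1[s-Q(y)][z-R(1-y)]\,dy$. Both factors are positive, the first increasing and the second decreasing. Chebyshev's integral inequality gives $0>W(s,z)>-(s-r_0)(z-q_0)$, that is,
\begin{equation}\label{top}
W(Q(0),R(0))<0,\qquad E_F(Q(0))+E_G(R(0))<q_0r_0 .
\end{equation}
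Convexity of $\Phi$ gives $\Phi(r_0)\ge q_0r_0-E_F(s)$, and $\Gamma(r_0)=E_G(z)$. Therefore
\begin{equation}\label{r0}
U(r_0)>0 .
\end{equation}

\section{Algebraic Solutions}

We proceed in three steps:
\begin{itemize}
\item we find the possible tails of a solitary wave;
\item we use the tails to slide one algebraic wave along another, which gives uniqueness and symmetry;
\item we show that (\ref{C}) is necessary, and construct the wave when it holds.
\end{itemize}

\noindent{\bf Step 1: the tails.} Let $c=2\lambda>0$. If $\lambda>1$, then (\ref{int}) gives $|Q|\le\theta A^2|Q|$ for large $|x|$, with $\theta<1$. So the wave decays exponentially.

Next let $\lambda$ be arbitrary and suppose that $Q>0$ for large $x$. There $C^{-1}A^2Q\le Q\le CA^2Q$. Hence, for $|y-x|\le1$,
$$Q(y)\le C_1\int_{x-3}^{x+3}Q\le C_2A^4Q(x)\le C_3Q(x).$$
By (\ref{der}), $Q'/Q$ and $Q''/Q$ are bounded for large $x$. Choose $x_k\to+\infty$ along which $Q'/Q$ tends to its upper limit $m$. A subsequence of $Q(x_k+\cdot)/Q(x_k)$ converges in $C^1_{\rm loc}$ to a solution $u$ of $\lambda^2u=A^2u$. The function $mu-u'\ge0$ solves the same equation and vanishes at $0$, so it vanishes identically. Thus $u=e^{mx}$ and $\lambda=\sinh m/m\ge1$. The same argument applies to the lower limit. For $\lambda=1$ we get $Q'/Q\to0$, so the decay is not exponential.

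Now let $\lambda=1$, with no assumption on the sign of $Q$. First, $U\not\equiv0$. Otherwise $E_G(\gamma(s))=\Phi(s)$ on $I\cap b(J)$, and (H) gives $I\subset b(J)$. Then $\gamma(Q)=A\gamma(AQ)$, and the set where $Q$ attains a positive maximum or a negative minimum is both open and closed, which is absurd. By analyticity,
$$U'(s)=\kappa s^p+O(s^{p+1}),\qquad\kappa\ne0,\quad p\ge2 .$$

Put $h=A^2Q-Q$. The symbol of $A$ is $\sin k/k$. The function
$$\frac{k^4}{(1+k^2)(k^2-\sin^2k)}-1$$
is holomorphic and $O(k^{-2})$ in some strip $|{\rm Im}\,k|\le\eta_0$. It is therefore the Fourier transform of a function $K$ with $|K(x)|\le Ce^{-\eta_0|x|}$. Comparing symbols, we find
\begin{equation}\label{inv}
Q''=(h-h'')+K*(h-h'').
\end{equation}
Fix $0<\eta<\eta_0/p$ and define
$$\rho(x)=\max_y e^{-\eta|x-y|}|Q(y)| .$$
This function is positive, tends to $0$ at $\pm\infty$, and satisfies $\rho(y)\le e^{\eta|x-y|}\rho(x)$. So a bound $O(\rho^\nu)$ as $|x|\to\infty$ is preserved by bounded shifts, and also by convolution with $K$ when $0<\nu\le p$.

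Suppose that $Q'=O(\rho^\mu)$ and $Q''=O(\rho^\nu)$, where $1\le\mu\le\nu$. By (\ref{der}) this is true for $\mu=\nu=1$. Write $r=AQ$ and $N(s)=\gamma(s)-s=O(s^2)$. From (\ref{son}),
$$h=a(Q)-Q-AN(r)=U'(Q)+[N(Q)-N(r)]+[N(r)-AN(r)] .$$
We estimate $h''$ by differentiating the first expression. We estimate $h$ from the second, using $|Av-v|\le\frac16\sup_{[x-1,x+1]}|v''|$. Both are $O(\rho^p+\rho^{1+\nu}+\rho^{2\mu})$, so (\ref{inv}) gives
\begin{equation}\label{b1}
Q''=O(\rho^{\min(p,\,1+\nu,\,2\mu)}).
\end{equation}
For $|y|\le1$, both $Q(x+y)-Q(x)$ and $R(x+y)-R(x)$ equal $yQ'(x)+O(\rho^{1+\mu}+\rho^\nu)$. Also $R-\gamma(Q)=O(\rho^\nu)$, so $W(Q,R)=U(Q)+O(\rho^{2\nu})$. We insert this in (\ref{id}) with $x_0=y_0=x$. Since $-\int_{-1}^0y(y+1)\,dy=1/6$, the result is
\begin{equation}\label{b2}
Q'^2=6U(Q)+O(\rho^{2\mu+1}+\rho^{\mu+\nu}).
\end{equation}

If $\mu\le(p+1)/2$, repeated use of (\ref{b1}) raises $\nu$ to $\min(p,2\mu)\ge\mu+\frac12$. Then (\ref{b2}) raises $\mu$ to $\min(\mu+\frac14,\frac{p+1}2)$. After finitely many rounds we arrive at
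\begin{equation}\label{b3}
Q''=O(\rho^p),\qquad Q'^2=6U(Q)+O(\rho^{p+3/2}).
\end{equation}
In particular $Q'=o(\rho)$.

Assume that $Q$ does not decay exponentially at $+\infty$. Then the nondecreasing function $e^{\eta x}\rho(x)$ tends to infinity. Let $y$ be a point where the maximum defining $\rho(x)$ is attained. Since $e^{\eta y}|Q(y)|\ge e^{\eta x}\rho(x)$, we have $y\to+\infty$ as $x\to+\infty$. If $y\ne x$, then
$$|Q'(y)|=\eta|Q(y)|=\eta e^{\eta|x-y|}\rho(x)\ge\eta\rho(y),$$
which is impossible for large $y$. So $|Q|=\rho$ for large $x$, and (\ref{b3}) becomes
\begin{equation}\label{b4}
Q''=O(|Q|^p),\qquad Q'^2=\Big(\frac{6\kappa}{p+1}+o(1)\Big)Q^{p+1}.
\end{equation}
Thus $|Q|$ is eventually strictly decreasing. Integration gives the following result, and its mirror image at $-\infty$.

\begin{theorem}
Assume {\rm(H)} and let $(Q,R)$ be a solitary wave. If $|c|>2$, it decays exponentially. If $|c|<2$, then $Q$ has arbitrarily large zeros. If $c=2\epsilon$, then $U_\epsilon'(s)=\kappa s^p+O(s^{p+1})$ with $\kappa\ne0$ and $p\ge2$. In this last case, as $x\to+\infty$, either $Q$ decays exponentially and has arbitrarily large zeros, or
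\begin{equation}\label{tail}
Q\sim\epsilon R\sim T\,|x|^{-2/(p-1)},\qquad T\in\mathbb R,\quad T^{p-1}=\frac{2(p+1)}{3\kappa(p-1)^2}.
\end{equation}
\end{theorem}

The algebraic waves are therefore exactly the one-signed waves with $c=\pm2$. If $F'(0)+\epsilon G'(0)\ne0$, then $p=2$ and $Q\sim-4x^{-2}/(F'(0)+\epsilon G'(0))$.

\medskip\noindent{\bf Step 2: uniqueness.} We combine the sliding method \cite{bn} with the fact that a log-concave kernel preserves a single change of sign \cite{kar}. Kernels of this type were used for solitary waves in \cite{alb}. Let $(Q_1,R_1)$ and $(Q_2,R_2)$ be positive solitary waves with $c=2$, so that $\kappa>0$. Put
$$d_\tau(x)=Q_1(x-\tau)-Q_2(x),\qquad e_\tau(x)=R_1(x-\tau)-R_2(x).$$

We first need a maximum principle in the tails. For $Q=Q_1$ or $Q_2$ and small $m\ge0$, (\ref{b4}) gives
$$\frac{\partial}{\partial m}\left[a(Q+m)-A\gamma(AQ+m)\right]=U''(Q+m)+O(Q^p),$$
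and $U''(s)\sim p\kappa s^{p-1}$. So there is $\delta>0$ such that $a(Q+m)>A\gamma(AQ+m)$ for $0<m\le\delta$, at all points where $Q\le\delta$.

Let $Q_1(x-\tau)$ and $Q_2(x)$ be at most $\delta$, and suppose that $m=d_\tau(x)>0$ is the maximum of $d_\tau$ on $[x-2,x+2]$. Then at $x$ we have $a(Q_2+m)=a(Q_1(x-\tau))\le A\gamma(AQ_2+m)$, a contradiction. A negative minimum is excluded in the same way. Since $d_\tau$ vanishes at infinity, we obtain the following rule and its mirror image.
\begin{itemize}
\item[(M)] If $Q_1(\cdot-\tau)$ and $Q_2$ are at most $\delta$ on $[L,\infty)$, and $d_\tau\ge0$ (or $\le0$) on $[L-2,L]$, then the same inequality holds on $[L,\infty)$.
\end{itemize}

Call a continuous function \emph{rising} if it is $\le0$ to the left and $\ge0$ to the right of some $x_0\in[-\infty,\infty]$. If $v$ is rising, so is $Av$, because $Av$ is $\le0$ up to $x_0-1$, nondecreasing on $[x_0-1,x_0+1]$, and $\ge0$ afterwards.

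We claim that if $d=d_\tau$ is rising and not identically zero, then its zeros are simple. With $e=e_\tau$, (\ref{son}) gives $\omega_1d=Ae$ and $\omega_2e=Ad$ for smooth positive $\omega_1,\omega_2$. So $e$ is rising too. Suppose $d(y)=d'(y)=0$. Then $Ae(y)=0$ and $e(y+1)=e(y-1)$. As $e$ is rising, this forces $e(y\pm1)=0$, that is,
\begin{equation}\label{dz}
\int_{y-2}^yd=\int_y^{y+2}d=0 .
\end{equation}
Either $d\ge0$ on $[y,\infty)$ or $d\le0$ on $(-\infty,y]$. The two cases are symmetric, so we take the first. Then $d=0$ on $[y,y+2]$, and by induction on $[y,\infty)$. Now (\ref{dz}) holds at every point of this half-line, and differentiating it gives $d=0$ on $[y-2,\infty)$. A second induction gives $d\equiv0$, which proves the claim. Consequently such a $d$ has at most one zero, and $d'>0$ there.

Let $S$ be the set of $\tau$ for which $d_\tau$ is rising. It is closed. If $\tau\in S$ and $d_\tau\not\equiv0$, then $\tau$ is an interior point of $S$. Indeed, by the claim the sign pattern on a large compact interval survives a small change of $\tau$, and (M) extends it to the whole line.

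For large negative $\tau$ we have $d_\tau(\tau)>0>d_\tau(0)$, so $\tau\notin S$. On the other hand, choose $L\ge1$ such that both waves are monotone and at most $\delta$ on each half-line $\pm x\ge L$. For large positive $\tau$ the function $d_\tau$ is negative on $[-L,L]$, increasing on $[L,\tau-L]$ and positive on $[\tau-L,\tau+L]$. By (M) it is rising.

Hence $\tau_0=\inf\{\tau:[\tau,\infty)\subset S\}$ is finite, and $d_{\tau_0}\equiv0$. The two waves are translates of each other.

Taking $Q_2(x)=Q_1(-x)$ shows that a translate $Q$ of $Q_1$ is even. Taking $Q_1=Q_2=Q$ gives $\tau_0=0$. For $\tau>0$ the function $d_\tau$ is then rising and vanishes at $\tau/2$, so $-2Q'(\tau/2)=d_\tau'(\tau/2)>0$. Thus $Q$ is a pulse.

\medskip\noindent{\bf Step 3: the condition of existence.} Suppose that a positive wave with $c=2$ exists. By the previous steps we may take it to be a pulse, and $U>0$ just to the right of $0$. If $Q(0)\in b(J)$, then $U(Q(0))\le W(Q(0),R(0))<0$ by (\ref{top}). Otherwise $\sup b(J)\le Q(0)$, and $U\to-\infty$ at $\sup b(J)$ by (H). In both cases $U$ has a first positive zero $\zeta<Q(0)$, and $U'(\zeta)\ne0$ by (\ref{lev}). So (\ref{C}) is necessary.

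Conversely, let (\ref{C}) hold with $\epsilon=1$ and $\zeta>0$. We iterate (\ref{son}) on unimodal functions, in the spirit of \cite{her}, and select a threshold orbit, as is done for reaction--diffusion equations \cite{mz}.

We first truncate the problem. By (H) we can choose $s^*\in I$ and $z^*\in J$ with
$$s^*>\zeta,\qquad E_F(s^*)>\zeta\gamma(\zeta),\qquad z^*>\gamma(\zeta).$$
Take $M>\max(s^*,z^*)$. Modify $a$ beyond $s^*$ and $b$ beyond $z^*$ so that both become smooth bijections $[0,M)\to[0,\infty)$ with derivatives at least $k>0$. Then $a^{-1}$ and $\gamma$ are bounded and Lipschitz, and $U$ is unchanged near $[0,\zeta]$. Choose $s_0$ slightly larger than $\zeta$, so that $U(s_0)<0$. Let $s_1\in(0,\zeta)$ be the first positive zero of $U'$, so that $\gamma<a$ on $(0,s_1)$.

For $\ell>0$ define functions of $x$ by
$$Q^0=s_0\,{\bf 1}_{[-\ell,\ell]},\qquad Q^{j+1}=a^{-1}\big(A\gamma(AQ^j)\big).$$
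They are nonnegative, even, nonincreasing for $x>0$ and compactly supported. For $j\ge1$ they are bounded by $a^{-1}(M)<M$, uniformly Lipschitz, and continuous in $\ell$ in the uniform norm. Consider
$${\cal J}(Q)=\int\left[\Phi(Q)-\Gamma(AQ)\right]dx .$$
Since $\Gamma$ is convex and $A$ is symmetric,
$$\int[\Gamma(AQ^{j+1})-\Gamma(AQ^j)]\ge\int a(Q^{j+1})(Q^{j+1}-Q^j).$$
Together with $\Phi''\ge k$ this gives
\begin{equation}\label{dec}
{\cal J}(Q^j)-{\cal J}(Q^{j+1})\ge\frac k2\,\|Q^{j+1}-Q^j\|_{L^2}^2 .
\end{equation}
Jensen's inequality gives ${\cal J}(Q)\ge\int U(Q)$, which is nonnegative when $0\le Q\le\zeta$.

Let $P_0$ be the set of $\ell$ such that $Q^j(0)<s_1$ for some $j\ge1$. Let $P_1$ be the set of $\ell$ such that ${\cal J}(Q^j)<0$ for some $j\ge1$. Both sets are open. The two properties are incompatible and each persists as $j$ grows, so the sets are disjoint. Small $\ell$ belong to $P_0$. Large $\ell$ belong to $P_1$, because ${\cal J}(Q^0)=2\ell\,U(s_0)+O(1)$. By connectedness some $\ell$ belongs to neither. For this $\ell$ we have $Q^j(0)\ge s_1$ for all $j$, and $\|Q^{j+1}-Q^j\|_{L^2}\to0$ by (\ref{dec}). Every locally uniform limit of translates of the $Q^j$, $j\to\infty$, therefore solves (\ref{son}).

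Choose $x_j>0$ with $Q^j(x_j)=s_1/2$. Suppose that $x_j\to\infty$ along a subsequence. By the Arzel\`a--Ascoli theorem a subsequence of $Q^j(x_j+\cdot)$ tends to a nonincreasing solution $Q$ with $Q(0)=s_1/2$. Its limits at $\pm\infty$ are zeros of $U'$, so it is a front, with $s_-=Q(-\infty)\geq s_1$. Letting $x_0=y_0\to-\infty$ in (\ref{id}) gives $U(s_-)=0$. Since also $U'(s_-)=0$, (\ref{C}) implies $s_->\zeta$. Then $U$ has a negative minimum in $(\zeta,s_-)$, contrary to (\ref{lev}).

So $x_j$ is bounded, and a subsequence of $Q^j$ tends to an even solution with $Q(0)\ge s_1$ and $Q(\infty)\le s_1/2$. As $U'(Q(\infty))=0$, it is a pulse.

It remains to remove the truncation. We have $r_0<\zeta$. Otherwise (\ref{r0}) would give a negative minimum of $U$ in $(\zeta,r_0)$, again contrary to (\ref{lev}). Hence $q_0<R(0)=\gamma(r_0)<\gamma(\zeta)<z^*$. By (\ref{top}), $E_F(Q(0))<\zeta\gamma(\zeta)$, so $Q(0)<s^*$. The pulse thus solves the original equations. We have proved our main result.

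\begin{theorem}
Assume {\rm(H)} and let $\epsilon,\sigma=\pm1$. The system (\ref{sys}) has an algebraic wave with $\epsilon c>0$ and $\sigma Q>0$ if and only if (\ref{C}) holds for some $\zeta$ of sign $\sigma$. This wave has $c=2\epsilon$, is unique up to translation, and satisfies (\ref{tail}) at both ends. After a translation $\sigma Q$ and $\sigma\epsilon R$ are positive, even and strictly decreasing in $|x|$, and $|b(R(0))|<|\zeta|<|Q(0)|$.
\end{theorem}

\section{Dynamics and Properties}

\noindent{\it Direction of propagation.} Let $F=G=1+f_1s+f_2s^2+\cdots$ and put $D=4f_2-f_1^2$. Then
$$a=s-\frac{f_1}2s^2+\frac{f_1^2-f_2}3s^3+\cdots,\qquad\gamma=s+\frac{f_1}2s^2+\frac{f_1^2+2f_2}6s^3+\cdots,$$
and so
\begin{equation}\label{exp}
U_{+1}'=-f_1s^2-\frac D6s^3+O(s^4),\qquad U_{-1}'=-\frac D6s^3+O(s^4).
\end{equation}
In the direction $\epsilon=-1$ the quadratic terms cancel. For $D\ne0$, (\ref{tail}) then requires a tail $T/|x|$ with $T^2=-4/D$. The system of \cite{car} has $D>0$, so $T$ cannot be real. Hence \emph{this system has no real solitary wave with $c=-2$, of any sign pattern, which decays more slowly than exponentially}. A rational profile has finitely many zeros, so by Theorem 1 every real nonsingular rational solitary wave has $c=+2$. This answers the first question of \cite{car} in the negative. The imaginary value of $T$ is precisely the tail coefficient of the complex solution found there.

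Other nonlinearities do allow both directions. Take
$$F=G=\frac{1+s^4}{1+\beta s+s^2}.$$
For $\beta=0$ we have $U_{\pm1}'=a-a^{-1}$, which has the sign of $a(s)-s$. Since $a$ is bounded and $a'-1=(s^2-s^4)/(1+s^4)$, this sign changes exactly once for $s>0$, from plus to minus. Also $U_{\pm1}\to-\infty$ at the end of its domain. So (\ref{C}) holds for both values of $\epsilon$. By continuity and (\ref{exp}), where $f_1=-\beta$ and $D=3\beta^2-4$, it still holds for small $\beta>0$. This system has a real wave with tail $2/(\beta x^2)$ in one direction, and a real wave with tail $2/(\sqrt{4-3\beta^2}\,|x|)$ in the other.

\medskip\noindent{\it FPU chains.} For $F\equiv1$ the variables $r_n=b(R_n)$ satisfy
$$\ddot r_n=\Gamma'(r_{n+2})-2\Gamma'(r_n)+\Gamma'(r_{n-2}),$$
and $U=s^2/2-\Gamma(s)$. Take the convex potential $\Gamma=s^2/2+\alpha s^3/3+\beta s^4/4$ with $0<\alpha^2<3\beta$. Then (\ref{C}) holds with $\zeta=-4\alpha/(3\beta)$ and with no other $\zeta$. Every such chain therefore has exactly one algebraic wave with $c=2$, up to translation, and its tail is $-2/(\alpha x^2)$.

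\medskip\noindent{\it Rationality.} Let $F$ and $G$ be polynomials with $F(0)=G(0)=1$, one of them, say $G$, of degree at least three. Suppose that (\ref{sys}) has a nonzero travelling wave whose profiles are rational, possibly complex or singular, and vanish at infinity. Then $c\ne0$ and both profiles are nonconstant. We follow a pole along the lattice, as in singularity confinement arguments \cite{hk}.

Let $x_1$ be a pole of $R$ with least real part. Define $w_j(t)$ to be the value at $x_1+j-1+ct$ of $R$ for odd $j$, and of $Q$ for even $j$. There is $m\ge1$ such that $w_1,w_3,\dots,w_{2m-1}$ have poles at $t=0$, while $w_{-1}$ and $w_{2m+1}$ do not. Put
$$g_i=\dot w_{2i}/F(w_{2i})=w_{2i+1}-w_{2i-1}.$$
Then $g_0$ has a pole at $t=0$, but $g_0+\dots+g_m$ has none. If $w_{2i-1}$ has a pole of order $k$, then $\deg G\ge3$ gives
\begin{equation}\label{pol}
w_{2i}-w_{2i-2}=\dot w_{2i-1}/G(w_{2i-1})=O(t^{2k-1}).
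\end{equation}
Since $g_0$ has a pole, there are three cases.
\begin{itemize}
\item $w_0$ has a pole. By (\ref{pol}), $w_0,\dots,w_{2m}$ have the same leading term for even indices, so $g_i\sim g_0$ for $i\le m$.
\item $w_0(0)=\xi$ is a simple zero of $F$. By (\ref{pol}), $w_{2i}(0)=\xi$ for $i\le m$. The residue of each $g_i$ is then a positive integer divided by $F'(\xi)$.
\item $w_0(0)=\xi$ is a zero of $F$ of multiplicity $d\ge2$. If $w_0-\xi$ vanishes to order $l$, then $g_0$ has a pole of order $k=(d-1)l+1>l$. Suppose $w_{2i-1}\sim ig_0$ and $w_{2i-2}-\xi\sim w_0-\xi$, which is true for $i=1$. Then (\ref{pol}) gives $w_{2i}-\xi\sim w_0-\xi$. Hence $g_i\sim g_0$ and $w_{2i+1}\sim(i+1)g_0$, and the induction continues.
\end{itemize}
In each case $g_0+\dots+g_m$ has a pole, a contradiction.

Now let $F=G=1+f_1s+f_2s^2$. We apply Theorem 2, and by symmetry we look only for $Q>0$. First let $\epsilon=1$. If $f_1>0$, or $f_1=0\le f_2$, then $U\le0$ for small $s>0$. If $f_1\le0$, $D\le0$ and $F\not\equiv1$, then $F<1$ on $I\cap(0,\infty)$, so $U$ increases for $s>0$. In these cases (\ref{C}) fails. In the remaining case, $f_1<0<D$, the unique wave is that of \cite{car}:
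\begin{equation}\label{lor}
Q=R=-\frac{8f_1}{4f_1^2x^2+D}.
\end{equation}

Next let $\epsilon=-1$. The case $D>0$ was excluded above. If $D=0$, then $a=s/(1+f_1s/2)$ and $U_{-1}\equiv0$. If $D<0$, then $a$ has the positive Schwarzian derivative $-D/(2F^2)$, and so $\chi(s)=-a(-a(s))$ has a positive Schwarzian derivative too. Hence $(\chi')^{-1/2}$ is strictly concave, with value $1$ and slope $0$ at the origin, and $\chi'>1$ for $s\neq0$. A nonzero critical point of $U_{-1}$ would be a fixed point of $\chi$. So there is none, and (\ref{C}) fails. Altogether we have:

\begin{theorem}
Let $F,G$ be polynomials with $F(0)=G(0)=1$. If one of them has degree at least three, then (\ref{sys}) has no nonzero rational travelling wave vanishing at infinity. If $F=G$ is real of degree at most two, then an algebraic wave exists exactly when $f_1\ne0$ and $D>0$, and it is a translate of (\ref{lor}) with $c=2$.
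\end{theorem}

\noindent{\it A real head-on collision.} The obstruction in the direction $\epsilon=-1$ comes from the equality $F'(0)=G'(0)$. We illustrate this by giving the two components of the integrable system different backgrounds, as in the appendix of \cite{sz}, and using the two-wave ansatz of \cite{car}. We drop the normalization at $0$ and take
$$F=1+(\alpha+s)^2,\qquad G=1+(\beta+s)^2,\qquad\alpha=\tan\phi,\quad\beta=\tan\psi,\quad\alpha^2\ne\beta^2,$$
with $|\phi|,|\psi|<\pi/2$. Put $c_0=2/(\cos\phi\cos\psi)$, $\theta_\pm=n\pm c_0t$, and
$$\mu_\pm=\frac{\cos\psi}{\sin\psi\pm\sin\phi},\qquad\nu_\pm=\frac{\cos\phi}{\sin\phi\pm\sin\psi},$$
$$u_n=(\theta_++i\mu_+)(\theta_-+i\mu_-)-1,\qquad v_n=(\theta_++i\nu_+)(\theta_-+i\nu_-)-1 .$$
We claim that $Q_n=\partial_t\arg u_n$, $R_n=\partial_t\arg v_n$ is a real nonsingular solution. The first equation of (\ref{sys}) follows by differentiating the argument of
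\begin{equation}\label{bil}
(1+i\alpha)\,v_{n+1}\bar v_{n-1}=(1+i\alpha)|u_n|^2+i\,{\rm Im}(\dot u_n\bar u_n),
\end{equation}
and the second by exchanging $\phi$ and $\psi$. To check (\ref{bil}), put $z_\pm=1+i\nu_\pm$ and note that
$$m_\pm:=2(\alpha+i)\nu_\pm=\mu_\pm^2+z_\pm^2=\pm\frac{ic_0\mu_\pm}{1+i\alpha}.$$
All terms containing $\theta_\pm$ then cancel, leaving $m_+m_-=2z_+z_-+2\mu_+\mu_-+m_++m_-$. This follows from $\nu_++\nu_-=2\alpha\nu_+\nu_-$ and $\mu_+\mu_-+\nu_+\nu_-=-1$.

At a zero of $u_n$ we would have $\theta_+\theta_-=-\nu_+\nu_-$ and $\mu_-\theta_+=-\mu_+\theta_-$. These give $\mu_+\mu_-\nu_+\nu_-\ge0$, whereas this product is negative. The same holds for $v_n$, which proves the claim.

With $\theta_\pm$ fixed, $Q_n$ tends to $\mp c_0\mu_\pm/(\theta_\pm^2+\mu_\pm^2)$ both as $t\to-\infty$ and as $t\to+\infty$, and similarly for $R_n$. So two real waves collide elastically with no phase shift. As $\beta\to\alpha$ the width $|\mu_-|$ diverges and the second wave disappears, in agreement with (\ref{exp}).

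\section{Conclusions}

Algebraic solitary waves of the generalized Volterra system do not depend on integrability. They are the one-signed waves which travel at the speed of sound, and the function $U_\epsilon$ decides their existence and gives their tails. Under (H) a system has at most four of them up to translation, one for each direction and sign. Rationality is exceptional: among polynomial systems with $F=G$, the only rational algebraic wave is the one found in \cite{car}.

We have determined the tails of sign-changing waves at the speed of sound, but we have not classified these waves. The collision formula of section 4 concerns only the integrable case. The stability and the collisions of the nonintegrable waves of Theorem 2 are not settled here.

\end{document}
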